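# Real Twistings are 2-Line Bundles up to Odd K-Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the twistings of real K-theory over an arbitrary graded Lie groupoid, in all degrees and without localizing at a prime. Over a proper groupoid, the super 2-line bundles of Lüders–Otto–Waldorf form a natural direct summand. Its complement is a subgroup $SKR^1$ of odd real K-theory, tensored with an explicit invertible module over a ring of stable operations. Thus every twisting is a super 2-line bundle exactly when $SKR^1=0$. This holds for all graded compact Lie groups. The main tool is an integral and conjugation-equivariant form of the Adams–Priddy theorem.

*2020 Mathematics Subject Classification:* 19L50; 22A22; 55P43; 55S25

## 1 Introduction

Twistings of K-theory can be approached from two sides. Geometry provides algebra bundles, bundle gerbes and extensions of groupoids [DK, FHT, FM]. Homotopy theory defines a twisting as a local system of invertible modules over the K-theory spectrum [ABG]. The second definition includes *higher* twistings, which the classical geometric objects do not reach.

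The geometric side was unified by Lüders, Otto and Waldorf [LOW]. They work over a graded Lie groupoid $(\Gamma,\phi)$, whose odd morphisms act by complex conjugation. They show that a long list of models embeds into the bicategory $\mathrm{s2LBdl}(\Gamma,\phi)$ of super 2-line bundles, and they classify its objects up to isomorphism by a bijection [LOW, Theorem 3.22]
$$
\mathrm h_0\,\mathrm{s2LBdl}(\Gamma,\phi)\cong \check H^0(\Gamma,\mathbb Z/2)\times \check H^1(\Gamma,\mathbb Z/2)\times \check H^2((\Gamma,\phi),\underline{\mathbb C^\times}).\tag{1.1}
$$
Their work is confined to the low-degree part of the group $\mathrm{Tw}(\Gamma,\phi)$ of all twistings. It remains to ask how (1.1) sits inside that group, what the rest is, and when there is no rest.

Several partial answers are known. Beardsley–Luecke–Morava identify super 2-lines with truncations of the Picard spectra of $KU$ and of $KO$, and suggest a conjugation-equivariant version [BLM]. Aretz–Stehouwer split off these truncations for each of the two spectra [ArS], and Basu–Das split the units of real K-theory equivariantly [BD]. The higher twistings are governed by the spectrum $\mathrm{bsu}_\otimes$. By Adams–Priddy it agrees with the additive spectrum $\mathrm{bsu}_\oplus$ at each prime [AP], but it does not do so integrally. Gómez proved that classifying spaces of ungraded compact Lie groups have no higher twistings [Go].

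In this article we answer the three questions for every graded Lie groupoid (Theorem 4.4). When $\Gamma$ is proper, the answer is a natural isomorphism of groups
$$
\mathrm{Tw}(\Gamma,\phi)\;\cong\;\mathrm h_0\,\mathrm{s2LBdl}(\Gamma,\phi)\;\oplus\;\bigl(P\otimes_A SKR^1(\Gamma,\phi)\bigr).\tag{1.2}
$$
Here $SKR^1$ consists of the odd real K-theory classes on the classifying space whose characteristic classes in degrees one and three vanish. The ring $A$ and the invertible $A$-module $P$ are explicit sets of integer sequences, independent of $\Gamma$. The first summand is included by a symmetric monoidal functor. No finiteness assumption is made. We obtain the following consequences.

- Over a proper graded Lie groupoid, all twistings are super 2-line bundles if and only if $SKR^1(\Gamma,\phi)=0$.
- Over a graded compact Lie group, every twisting is a Freed–Moore extension up to a shift of degree (Theorem 5.1). This extends Gómez's theorem to antilinear symmetries.
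- Over a real manifold $(M,\tau)$ of dimension at most four, the second summand is $H^3(M^\tau,\mathbb Z/2)$ (Theorem 5.4).
- Moutuou's real twistings give exactly the super 2-line bundles of degree zero (Proposition 5.6), a converse to [LOW, Theorem 5.44]. So (1.2) also measures what that model misses.

The main new step is that $\mathrm{bsu}_\otimes$ is a retract of *two* copies of $\mathrm{bsu}_\oplus$, integrally and compatibly with conjugation (Theorem 3.4). We describe maps between such spectra by Kummer congruences, following Ando–Hopkins–Rezk [AHR]. We solve the congruences at all primes at once, as Sprang–Naumann do in their study of orientations [SN]. The additional idea is to solve for four maps simultaneously, by lifting matrices from $\mathrm{SL}_2(\mathbb Z/m)$ to $\mathrm{SL}_2(\mathbb Z)$.

We pass from manifolds to groupoids by the homotopy limit used in [LOW]. For group actions, our twistings are therefore those of Borel equivariant K-theory. Invertible modules over genuinely equivariant K-theory form a different group, which we do not compute (see Remark 5.3).

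Section 2 contains the definitions and the group law on (1.1). Section 3 computes the higher twistings. In Section 4 we compare with super 2-line bundles and prove the classification, and Section 5 treats special cases. An appendix supplies a lemma on stable operations.

## 2 Twistings of all degrees

We first collect the homotopy theory that we need, and then define the groups to be compared. Manifolds are Hausdorff and second countable.

### 2.1 Real spectra

Let $C_2$ be the group of order two and $\sigma$ its sign representation. We write $\mathbb Z_p$ for the $p$-adic integers, and $\mathbb Z(1)=2\pi i\,\mathbb Z$ with the conjugation action.

A *real spectrum* is a functor from $BC_2$ to the $\infty$-category of spectra. Homotopy groups, truncations, $p$-completions $E_p$ and rationalizations $E_{\mathbb Q}$ are those of the underlying spectrum, with the induced action. Maps are equivariant unless stated otherwise, and $[E,F]=\pi_0\,\mathrm{map}(E,F)^{hC_2}$. The sphere $\mathbb S$ has the trivial action. We use the following known facts.

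**(K1)** Complex conjugation acts on the $E_\infty$-ring $KU$ with $KU^{hC_2}=KO$, and $S^{1+\sigma}\otimes KU\simeq KU$ as $KU$-modules in real spectra [At].

**(K2)** The Picard spectrum $\mathrm{pic}=\mathrm{pic}(KU)$ has $\pi_0=\mathbb Z/2$, generated by $\Sigma KU$, and $\tau_{\ge1}\mathrm{pic}=\Sigma\,\mathrm{gl}_1KU$; see [MS]. The inclusion of line bundles into the units deloops to a map $g\colon\Sigma^3H\mathbb Z(1)\to\mathrm{pic}$ that is an isomorphism on $\pi_3$. This is the usual twisting by gerbes [ABG]. We use it to identify $\pi_3\mathrm{pic}$ with $\mathbb Z(1)$.

**(K3)** The Bousfield–Kuhn functor gives a logarithm $\ell_p\colon\mathrm{gl}_1KU\to KU_p$, equivariant by functoriality. On $\pi_{2k}$, $k\geq1$, it is multiplication by $1-p^{k-1}$ [Re, Theorem 1.9]. Spectra that are bounded above are $K(1)$-acyclic, so their mapping spectra into $KU_p$ vanish. In particular, $\Sigma\ell_p$ extends to a map $\mathrm{pic}\to\Sigma KU_p$, which we also call $\ell_p$.

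**(K4)** With $F_{\mathbb A}=(\prod_pF_p)_{\mathbb Q}$, the arithmetic square gives an exact sequence
$$
[\Sigma E,F_{\mathbb A}]\to[E,F]\to[E,F_{\mathbb Q}]\times\prod_p[E,F_p]\to[E,F_{\mathbb A}].
$$
If $V$ is rational, then $[E,V]=\prod_n\mathrm{Hom}_{C_2}(\pi_nE,\pi_nV)$.

We set
$$
\mathrm{bsu}_\oplus=\tau_{\ge4}KU,\qquad \mathrm{bsu}_\otimes=\tau_{\ge4}\mathrm{gl}_1KU,\qquad T=\tau_{\le3}\mathrm{pic}.
$$
The homotopy groups of $T$ in degrees $0,\dots,3$ are $\mathbb Z/2,\ \mathbb Z/2,\ 0,\ \mathbb Z(1)$, and there is a fibre sequence
$$
\Sigma\,\mathrm{bsu}_\otimes\to\mathrm{pic}\to T.\tag{2.1}
$$
Since $1-p^{k-1}\in\mathbb Z_p^\times$ for $k\ge2$, the logarithm induces an equivalence of real spectra
$$
(\mathrm{bsu}_\otimes)_p\simeq(\mathrm{bsu}_\oplus)_p.\tag{2.2}
$$

### 2.2 Main definitions

A graded Lie groupoid is a Lie groupoid $\Gamma$ with a smooth functor $\phi\colon\Gamma\to BC_2$. Its double cover $\tilde\Gamma$ has objects $\Gamma_0\times C_2$, and $\gamma$ gives a morphism $(s(\gamma),\epsilon)\to(t(\gamma),\phi(\gamma)\epsilon)$. For a sheaf $\mathbf F$ of real spectra on the site of manifolds, we put
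$$
\mathbf F(\Gamma,\phi)=\bigl(\operatorname{holim}_n\mathbf F(\tilde\Gamma_n)\bigr)^{hC_2},\qquad \mathbf F^q(\Gamma,\phi)=\pi_{-q}\mathbf F(\Gamma,\phi).\tag{2.3}
$$
As $\tilde\Gamma_n=\Gamma_n\times C_2$, this is the homotopy limit of the $\mathbf F(\Gamma_n)$ with one face map conjugated according to $\phi$, which is the construction of [LOW, Section 3]. For a sheaf of abelian groups it gives sheaf cohomology, and hence the Čech groups of [LOW], by [Tu].

A real spectrum $E$ defines the constant sheaf $M\mapsto\mathrm{map}(\Sigma^\infty_+M,E)$, denoted by the same letter. Then $E(\Gamma,\phi)$ depends only on the map of classifying spaces $B\Gamma\to BC_2$. We write $w\in H^1(B\Gamma,\mathbb Z/2)$ for the class of this map, and $\mathbb Z_\phi$ for the local system obtained from $\mathbb Z(1)$.

**Definition 2.1.** The symmetric monoidal $\infty$-groupoid of *twistings of real K-theory* over $(\Gamma,\phi)$ is $\mathscr Tw(\Gamma,\phi)=\Omega^\infty\mathrm{pic}(\Gamma,\phi)$. Its group of components is $\mathrm{Tw}(\Gamma,\phi)$.

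Thus a twisting is an invertible module over the local system of rings on $B\Gamma$ with fibre $KU$ and monodromy $\phi$. For a manifold $M$ these are the homotopy-theoretic twistings of $KU$, and for $M\times BC_2$ they are those of $KO$.

**Definition 2.2.** We write $KR^q(\Gamma,\phi)=KU^q(\Gamma,\phi)$ and
$$
SKR^1(\Gamma,\phi)=\ker\bigl(KR^1(\Gamma,\phi)\to(\tau_{\le2}KU)^1(\Gamma,\phi)\bigr).
$$

A class lies in this kernel when two successive characteristic classes vanish, the first in $H^1(B\Gamma,\mathbb Z)$ and the second in $H^3(B\Gamma,\mathbb Z_\phi)$.

**Lemma 2.3.** *The map $\Omega^\infty KU\to\Omega^\infty\tau_{\le2}KU$ has an equivariant section. Consequently $\mathrm{bsu}_\oplus^1(\Gamma,\phi)\cong SKR^1(\Gamma,\phi)$.*

*Proof.* The equivariant map $\mathbb Z\times\mathbb{CP}^\infty\to\Omega^\infty KU$, $(n,L)\mapsto n+L-1$, becomes an equivalence after truncation. This gives the section. Hence $KR^0\to(\tau_{\le2}KU)^0$ is surjective, and the long exact sequence gives the second claim. ∎

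### 2.3 The group of super 2-line bundles

Super 2-line bundles and their invertible morphisms form a 2-stack of Picard 2-groupoids, on which conjugation acts [LOW, Section 2 and Remark 3.14]. Let $\mathbf L$ be the corresponding connective sheaf of real spectra. Its nonzero homotopy sheaves are
$$
\pi_0\mathbf L=\mathbb Z/2,\qquad\pi_1\mathbf L=\mathbb Z/2,\qquad\pi_2\mathbf L=\underline{\mathbb C^\times}.
$$
They record the Morita class (or *degree*) of an algebra, the parity of a line, and the automorphisms of a line. By (2.3), $\Omega^\infty\mathbf L(\Gamma,\phi)$ is the maximal sub-bigroupoid $\mathrm{s2LBdl}(\Gamma,\phi)^\times$.

There are three basic kinds of objects.

- The algebras $u_\pm=\mathbb C[v]/(v^2\mp1)$, with $v$ odd and fixed by conjugation, are objects over $(BC_2,\mathrm{id})$, and hence over every $(\Gamma,\phi)$. We have $u_++u_-=0$, because the real Clifford algebra $\mathrm{Cl}_{1,1}$ is $\mathrm{End}(\mathbb R^{1|1})$.
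- The two homogeneous parts of $\mathbb C[v]/(v^2-1)$ define a monoidal functor from $\mathbb Z/2$ to super lines, compatible with conjugation. Its delooping assigns an object $e(a)$ to each $a\in H^1(B\Gamma,\mathbb Z/2)$.
- Each $b\in\check H^2((\Gamma,\phi),\underline{\mathbb C^\times})$ gives a bundle gerbe, which we also call $b$.

Let $\iota$ be induced by $\mathbb Z/2=\{\pm1\}\subset\mathbb C^\times$. The next result normalizes (1.1) and records its group law. Laws of this kind are well known [DK, FHT, DFM].

**Proposition 2.4.** *One of $u_\pm$, denoted by $u$, satisfies $2u=e(w)$. The map $(d,a,b)\mapsto du+e(a)+b$, where $d$ takes values in $\{0,1\}$, is a bijection from the right side of (1.1) to the left. In these coordinates,*
$$
(d,a,b)+(d',a',b')=\bigl(d+d',\ a+a'+dd'w,\ b+b'+\iota(aa'+dd'w(a+a'))\bigr).\tag{2.4}
$$

*Proof.* The formula defines an equivariant map of stacks
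$$
\{0,1\}\times B(\mathbb Z/2)\times\Omega^\infty\tau_{\ge2}\mathbf L\to\Omega^\infty\mathbf L.\tag{2.5}
$$
It is an isomorphism on homotopy sheaves, hence an equivalence. This proves bijectivity.

By Morita invariance [LOW, Theorem 3.16], we may pass to a covering groupoid and represent $a,a'$ by functors to $B(\mathbb Z/2)$. The multiplication of $e(a)\otimes e(a')$ then differs from that of $e(a+a')$ by the Koszul sign $(-1)^{a'(\gamma_1)a(\gamma_2)}$. Thus
$$
e(a)+e(a')=e(a+a')+\iota(aa').\tag{2.6}
$$

Over $BC_2$ we have $H^2(C_2,\mathbb C^\times)=\{0,\iota(w^2)\}$. So the two objects with $d=0$ and $a=w$ are $\pm e(w)$. The two simple super modules of $u_+\otimes u_+$ have grading operators $\pm iv_1v_2$, and conjugation exchanges them. Hence $2u_+$ has $a=w$, and $2u_+=\pm e(w)$. This gives $u$. Formula (2.4) follows from $2u=e(w)$ and (2.6). ∎

In particular, $\mathrm h_0\,\mathrm{s2LBdl}(BC_2,\mathrm{id})=\mathbb Z/8$, generated by $u$.

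## 3 Higher twistings

In this section we express the cohomology theory $\mathrm{bsu}_\otimes$ through $\mathrm{bsu}_\oplus$. The first subsection is pure algebra, and the second realizes it by maps of real spectra.

### 3.1 An invertible module

Let $\Lambda_p\subset\prod_{k\ge2}\mathbb Z_p$ be the closure of the $\mathbb Z_p$-span of the sequences $(\lambda^k)_{k\ge2}$, $\lambda\in\mathbb Z_p^\times$. It is a ring under termwise multiplication.

**Definition 3.1.** For $n\in\mathbb Z$, let
$$
A(n)=\Bigl\{(x_k)\in\prod_{k\ge2}\mathbb Z\ :\ \bigl((1-p^{k-1})^n\,x_k\bigr)_k\in\Lambda_p\text{ for every prime }p\Bigr\}.
$$
We put $A=A(0)$, $P=A(1)$ and $Q=A(-1)$.

We have $A(n)A(n')\subset A(n+n')$. So $A$ is a commutative ring, and $P$ and $Q$ are $A$-modules.

**Lemma 3.2.** *There are $x,x'\in P$ and $y,y'\in Q$ with $xy+x'y'=1$.*

*Proof.* Let $\Lambda_p^{\le k}\subset\mathbb Z_p^{k-1}$ be the projection of $\Lambda_p$ to the coordinates $2,\dots,k$. By the Vandermonde determinant it has finite index. It is all of $\mathbb Z_p^{k-1}$ when $p\ge k$, since there are then $k-1$ units that are distinct modulo $p$. Define $e_p$ by
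$$
\{z:(0,\dots,0,z)\in\Lambda_p^{\le k}\}=p^{e_p}\mathbb Z_p.
$$
Then $m_k=\prod_pp^{e_p}$ is a positive integer.

Call a tuple of integers $(z_2,\dots,z_k)$ *$n$-admissible* if $((1-p^{j-1})^nz_j)_j\in\Lambda_p^{\le k}$ for all $p$. Suppose that $(z_2,\dots,z_{k-1})$ is $n$-admissible. The projection $\Lambda_p^{\le k}\to\Lambda_p^{\le k-1}$ is onto, and $1-p^{k-1}$ is a $p$-adic unit. So the condition at $p$ on the next entry $z_k$ defines a coset of $p^{e_p}\mathbb Z_p$. By the Chinese remainder theorem, the integers $z_k$ that extend the tuple admissibly form one residue class modulo $m_k$.

We construct the four sequences by induction, starting from empty tuples. Suppose they are defined below $k$, that $x,x'$ are $1$-admissible, that $y,y'$ are $(-1)$-admissible, and that $xy+x'y'=1$. Extend each of them admissibly. Then $xy+x'y'-1$ is $0$-admissible and vanishes below $k$. Hence
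$$
\det\begin{pmatrix}x_k&x'_k\\-y'_k&y_k\end{pmatrix}\equiv1\pmod{m_k}.
$$
The reduction $\mathrm{SL}_2(\mathbb Z)\to\mathrm{SL}_2(\mathbb Z/m_k)$ is surjective. We can therefore change the four entries by multiples of $m_k$ to make the determinant equal to $1$. This preserves admissibility and completes the induction.

The resulting infinite sequences lie in $P$ and $Q$, because each $\Lambda_p$ is closed. ∎

### 3.2 Additive and multiplicative K-theory

Both $\mathrm{bsu}_\oplus$ and $\mathrm{bsu}_\otimes$ have $\pi_{2k}=\mathbb Z$ for $k\ge2$, with conjugation acting by $(-1)^k$, and no other homotopy groups. A map between any two of them thus determines an integer sequence.

**Proposition 3.3.** *Taking the effect on homotopy groups gives isomorphisms*
$$
[\mathrm{bsu}_\oplus,\mathrm{bsu}_\oplus]\cong A\cong[\mathrm{bsu}_\otimes,\mathrm{bsu}_\otimes],\qquad[\mathrm{bsu}_\oplus,\mathrm{bsu}_\otimes]\cong P,\qquad[\mathrm{bsu}_\otimes,\mathrm{bsu}_\oplus]\cong Q.
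$$
*Composition corresponds to multiplication of sequences.*

*Proof.* Let each of $E,F$ be one of the two spectra. In (K4) we have $[\Sigma E,F_{\mathbb A}]=0$ by parity. So a map $E\to F$ is the same as a family of maps $E_p\to F_p$ whose effect on each $\pi_{2k}$ is a rational number independent of $p$. This number lies in every $\mathbb Z_p$, so it is an integer.

By Lemma A.1, the self-maps of $(\mathrm{bsu}_\oplus)_p$ correspond bijectively to the sequences in $\Lambda_p$. We transport this description along (2.2), which acts on $\pi_{2k}$ by $1-p^{k-1}$. The result is the set of conditions in Definition 3.1. ∎

**Theorem 3.4.** *The real spectrum $\mathrm{bsu}_\otimes$ is a retract of $\mathrm{bsu}_\oplus\oplus\mathrm{bsu}_\oplus$, and $P$ is an invertible $A$-module with inverse $Q$. For every additive functor $h$ from the homotopy category of real spectra to abelian groups, the evaluation map*
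$$
P\otimes_Ah(\mathrm{bsu}_\oplus)\to h(\mathrm{bsu}_\otimes),\qquad z\otimes\alpha\mapsto z_*\alpha,\tag{3.1}
$$
*is an isomorphism.*

*Proof.* By Proposition 3.3, the identity $xy+x'y'=1$ of Lemma 3.2 holds as an identity of self-maps of $\mathrm{bsu}_\otimes$. This gives the retraction. It also shows that
$$
\alpha\mapsto x\otimes y_*\alpha+x'\otimes y'_*\alpha
$$
is a right inverse of (3.1). It is a left inverse because $yz,y'z\in A$ for $z\in P$, so that
$$
x\otimes(yz)_*\alpha+x'\otimes(y'z)_*\alpha=(xy+x'y')z\otimes\alpha=z\otimes\alpha.
$$
Taking $h=[\mathrm{bsu}_\otimes,-]$ gives $P\otimes_AQ\cong A$. ∎

By Lemma 2.3, $SKR^1(\Gamma,\phi)$ is naturally an $A$-module.

**Corollary 3.5.** *There is a natural isomorphism $\mathrm{bsu}_\otimes^1(\Gamma,\phi)\cong P\otimes_ASKR^1(\Gamma,\phi)$. This group vanishes if and only if $SKR^1(\Gamma,\phi)$ does. If $SKR^1(\Gamma,\phi)$ is a finitely generated abelian group, the two groups are abstractly isomorphic.*

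*Proof.* The first two claims follow from Theorem 3.4 and Lemma 2.3. If $N=SKR^1(\Gamma,\phi)$ is finitely generated, then $A$ acts through a quotient $B$ that is finite over $\mathbb Z$. Each $B_{(p)}$ is semilocal, so its invertible modules are free. The finitely generated groups $N$ and $P\otimes_AN$ therefore have isomorphic localizations at every prime, and hence are isomorphic. ∎

**Remark 3.6.** The module $P$ is not free, which recovers the fact that $\mathrm{bsu}_\oplus\not\simeq\mathrm{bsu}_\otimes$. Indeed, by Lemma 3.2 a generator $z$ would have all $z_k=\pm1$. But $\lambda^2\equiv\lambda^8\pmod 9$ for $\lambda\in\mathbb Z_3^\times$, so every $z\in P$ satisfies $-2z_2\equiv z_8\pmod9$.

## 4 Comparison with super 2-line bundles

We now split the sequence (2.1) and compare $T$ with $\mathbf L$. Both steps use the same real spectrum with two cells.

### 4.1 A real Moore spectrum

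Let $N\colon\mathbb S\to\mathbb S\oplus\mathbb S\to\mathbb S$ be the diagonal followed by the fold map, where $C_2$ exchanges the two summands. Define $C$ by the cofibre sequence
$$
\mathbb S\xrightarrow{N}\mathbb S\xrightarrow{j}C\xrightarrow{q}\Sigma\mathbb S.
$$
Its underlying spectrum is the Moore spectrum $\mathbb S/2$. Thus $\pi_0C$ and $\pi_1C$ have order two, with generators $j$ and $j\eta$. The group $\pi_2C=\mathbb Z/4$ has a generator $\tilde\eta$ with $q\tilde\eta=\eta$ and $2\tilde\eta=j\eta^2$. The group $\pi_3C$ is finite.

If a homotopy fixed object $X$ of a Picard $\infty$-groupoid is viewed as a map out of $\mathbb S$, then $X\circ N$ is $X\otimes X$, with conjugation also exchanging the factors. The element $X\circ\eta$ of $\pi_1$ is the symmetry of $X\otimes X$.

**Lemma 4.1.** *There are maps $f\colon C\to\mathrm{pic}$ and $f'\colon C\to\mathbf L(\mathrm{pt})$ with $fj=\Sigma KU$ and $f'j=u$. Both are isomorphisms on $\pi_0$ and $\pi_1$. The map $f'$ identifies $\pi_2C$ with the group $\mu_4\subset\mathbb C^\times$ of fourth roots of unity.*

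*Proof.* We have $(\Sigma KU)\circ N=S^{1+\sigma}\otimes KU$, which is trivial by (K1). This gives $f$. The symmetry of $S^1\wedge S^1$ has degree $-1$, so $fj\eta\ne0$.

The object $u\circ N$ is the Clifford algebra on $v_1,v_2$, with the antilinear involution exchanging them. The elements $(v_1+v_2)/\sqrt2$ and $i(v_1-v_2)/\sqrt2$ are fixed, anticommute, and have squares $1$ and $-1$ in some order. So this object is the complexification of $\mathrm{Cl}_{1,1}$ and is trivial. This gives $f'$.

The symmetry of $u\otimes u$ sends $v_1v_2$ to $-v_1v_2$, so it exchanges the two simple super modules. Hence $f'j\eta$ is the odd line. The symmetry of the odd line is $-1$, so $f'(2\tilde\eta)=-1\in\mathbb C^\times$. The last claim follows. ∎

### 4.2 The splitting

**Proposition 4.2.** *The sequence (2.1) splits as a sequence of real spectra.*

*Proof.* Let $\kappa\in[T,\Sigma^2\mathrm{bsu}_\otimes]$ be the connecting map. The rational terms of (K4) vanish for degree reasons, so it suffices to show that $\kappa$ vanishes after completing the target at each prime $p$. By (2.2) and naturality of truncation, the completed map factors through
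$$
\bar\ell=\tau_{\le3}\ell_p\colon\ T\to\tau_{\le3}\Sigma KU_p.
$$
We show that $\bar\ell=0$.

*Step 1: $\ell_pf=0$.* We have $\pi_{-1}KO_p=0$ and $\pi_0KO_p=\pi_0KU_p=\mathbb Z_p$. The defining sequence of $C$ therefore shows that $[C,\Sigma KU_p]=\mathbb Z_p/2$, generated by $q$ followed by the unit, and that forgetting equivariance is an isomorphism on this group. We may thus take $p=2$ and work non-equivariantly.

Since $\pi_2\mathrm{pic}=0$, the map $f$ extends over $D=\mathbb S/2\cup_{\tilde\eta}e^3$. The composite of this extension with $\ell_2$ is null on the bottom cell. It therefore factors through
$$
D/\mathbb S=S^1\cup_\eta e^3=\Sigma^{-1}\mathbb{CP}^2.
$$
By Bott periodicity, the factorization is a class $n(L-1)+m(L-1)^2$ in the reduced $2$-adic K-theory of $\mathbb{CP}^2$, where $L$ is the Hopf bundle. The class of $\ell_2f$ is $n$ modulo $2$.

By (K3), $\ell_2$ is zero on $\pi_3\mathrm{pic}$. Since $\pi_3D\otimes\mathbb Q=\pi_3(D/\mathbb S)\otimes\mathbb Q$, the top component $n/2+m$ of the Chern character vanishes. So $n$ is even, as required.

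*Step 2.* By Step 1, $\bar\ell$ factors through the cofibre $T/C$. By Lemma 4.1, $T/C$ has no homotopy below degree three, and the image of $\pi_3T$ has finite index in $\pi_3(T/C)$. A map from $T/C$ to the $3$-truncated spectrum $\tau_{\le3}\Sigma KU_p$ is determined by the induced homomorphism $\pi_3(T/C)\to\mathbb Z_p$. In our case this homomorphism vanishes on $\pi_3T$, by (K3). As $\mathbb Z_p$ is torsion-free, it is zero. ∎

### 4.3 The comparison functor

Let $\partial\colon H\underline{\mathbb C^\times}\to\Sigma H\mathbb Z(1)$ be the connecting map of the exponential sequence $\mathbb Z(1)\to\underline{\mathbb C}\to\underline{\mathbb C^\times}$. On gerbes it induces the Dixmier–Douady class.

**Proposition 4.3.** *There is a map $\theta\colon\mathbf L\to T$ of sheaves of real spectra that sends $u$ to $\Sigma KU$, is an isomorphism on $\pi_0$ and $\pi_1$, and satisfies $\tau_{\ge2}\theta=\Sigma^2\partial$.*

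*Proof.* Put $Z=\tau_{\le2}C$. The map $f'$ induces a map from the constant sheaf $Z$ to $\mathbf L$. The map $C\to T$ given by $f$ also factors through $Z$, because $[\tau_{\ge3}C,T]=\mathrm{Hom}_{C_2}(\pi_3C,\mathbb Z(1))=0$. Both maps out of $Z$ are equivalences on $\tau_{\le1}$. Hence $\mathbf L$ and $T$ are the pushouts of
$$
Z\leftarrow\Sigma^2H\mu_4\to\Sigma^2H\underline{\mathbb C^\times}\qquad\text{and}\qquad Z\leftarrow\Sigma^2H\mu_4\xrightarrow{\ \xi\ }\Sigma^3H\mathbb Z(1),
$$
respectively. It suffices to arrange that $\xi$ is the restriction of $\Sigma^2\partial$. Then $\theta$ is the induced map of pushouts.

The map $\xi$ classifies an extension of $C_2$-modules
$$
0\to\mathbb Z(1)\to M\to\mu_4\to0.
$$
We claim that $M$ is torsion-free. Otherwise, since its torsion subgroup embeds into $\mu_4$, it has a unique element of order two. This element is invariant and maps to $-1$. So $H^2(C_2,M)\to H^2(C_2,\mu_4)=\{\pm1\}$ is onto, and $\xi$ induces zero on $H^2(C_2,\mu_4)$.

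The order of $[\mathbb S,\tau_{\le1}Z]$ divides four, so $4j\in[\mathbb S,Z]$ comes from $H^2(C_2,\mu_4)$. Its image in $[\mathbb S,T]$ therefore vanishes. On the other hand, $KR^1(BC_2,\mathrm{id})=\pi_{-1}KO=0$, so Corollary 3.5 shows that
$$
[\mathbb S,\mathrm{pic}]\to[\mathbb S,T]\quad\text{is injective.}\tag{4.1}
$$
We conclude that $\Sigma^4KU\simeq KU$ equivariantly, and hence $\Sigma^4KO\simeq KO$. This is false, which proves the claim.

Thus $M=\frac14\mathbb Z(1)$, and its projection to $\mu_4$ is $z\mapsto\exp(\pm z)$. If the sign is negative, we precompose $f$ with $1+j\eta q\colon C\to C$. This map fixes $j$ and sends $\tilde\eta$ to $3\tilde\eta=-\tilde\eta$, so it corrects the sign. ∎

Choose a section $s\colon T\to\mathrm{pic}$ as in Proposition 4.2. The map $s\theta$ induces a natural symmetric monoidal functor
$$
\Theta\colon\ \mathrm{s2LBdl}(\Gamma,\phi)^\times\to\mathscr Tw(\Gamma,\phi).
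$$
It has the expected values. By (4.1), $\Theta(u)=\Sigma KU$. For a bundle gerbe $b$ we have $\Theta(b)=g(\partial b)$, the usual twisting. Indeed, the difference between $g$ and the restriction of $s$ to $\tau_{\geq2}T$ comes from $[\Sigma^2H\mathbb Z(1),\mathrm{bsu}_\otimes]$. By (K4) and (2.2), this group embeds into $\prod_p[\Sigma^2H\mathbb Z(1),(\mathrm{bsu}_\oplus)_p]$. By (K3), the $p$-th factor is $[\Sigma^2H\mathbb Z(1),\Sigma^{-1}\tau_{\le2}KU_p]$, which vanishes for degree reasons.

We show in Proposition 5.2 that these values determine $\Theta$ on isomorphism classes.

### 4.4 Cohomological classification

**Theorem 4.4.** *Let $(\Gamma,\phi)$ be a graded Lie groupoid.*

*(a) There is a natural isomorphism of groups*
$$
\mathrm{Tw}(\Gamma,\phi)\cong\bigl(H^0(B\Gamma,\mathbb Z/2)\times H^1(B\Gamma,\mathbb Z/2)\times H^3(B\Gamma,\mathbb Z_\phi)\bigr)\oplus\bigl(P\otimes_ASKR^1(\Gamma,\phi)\bigr).
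$$
*The first summand has the group law (2.4), with $\iota$ replaced by the Bockstein homomorphism of $\mathbb Z_\phi\xrightarrow{2}\mathbb Z_\phi\to\mathbb Z/2$.*

*(b) The functor $\Theta$ sends $(d,a,b)$ to $((d,a,\partial b),0)$. Its kernel on isomorphism classes is the cokernel of $H^2(B\Gamma,\mathbb Z_\phi)\to\check H^2((\Gamma,\phi),\underline{\mathbb C})$. It is essentially surjective if and only if $SKR^1(\Gamma,\phi)=0$ and the map $H^3(B\Gamma,\mathbb Z_\phi)\to\check H^3((\Gamma,\phi),\underline{\mathbb C})$ is zero.*

*(c) If $\Gamma$ is proper, then $\Theta$ identifies $\mathrm h_0\,\mathrm{s2LBdl}(\Gamma,\phi)$ with the first summand, so that (1.2) holds. In this case every twisting is a super 2-line bundle if and only if $SKR^1(\Gamma,\phi)=0$.*

*Proof.* Proposition 4.2 and Corollary 3.5 give
$$
\mathrm{Tw}(\Gamma,\phi)\cong T^0(\Gamma,\phi)\oplus\bigl(P\otimes_ASKR^1(\Gamma,\phi)\bigr).
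$$
By Proposition 4.3, the formula $(d,a,c)\mapsto\theta(du+e(a))+c$ defines an equivalence like (2.5) with $T$ in place of $\mathbf L$. This identifies $T^0(\Gamma,\phi)$ with the stated set of triples, and $\theta$ with $(d,a,b)\mapsto(d,a,\partial b)$. The group law follows by applying $\theta$ to (2.4), since $\partial\iota$ is the Bockstein. This proves (a).

Part (b) now follows from the long exact exponential sequence and Corollary 3.5.

The sheaf $\underline{\mathbb C}$ is fine on each $\Gamma_n$. Hence $\check H^*((\Gamma,\phi),\underline{\mathbb C})$ is the differentiable cohomology of $\Gamma$ with coefficients in the real representation $\mathbb C$ on which odd morphisms act by conjugation. For a proper Lie groupoid, differentiable cohomology with coefficients in any representation vanishes in positive degrees [Cr, Proposition 1]. So $\partial$ is bijective on gerbes, and (c) follows. ∎

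## 5 Special cases

We evaluate Theorem 4.4 in three settings from [LOW].

### 5.1 Freed–Moore's twisted extensions

**Theorem 5.1.** *Let $(G,\varepsilon)$ be a graded compact Lie group acting on a compact manifold $X$. If the equivariant real K-group $KR^1_G(X)$ vanishes, then $\Theta$ is bijective on isomorphism classes over the graded action groupoid. This always applies when $X$ is a point:*
$$
\mathrm{Tw}(BG,\varepsilon)\cong\mathrm h_0\,\mathrm{s2LBdl}(BG,\varepsilon).
$$
*Thus every twisting of degree zero over $(BG,\varepsilon)$ is given by an $\varepsilon$-twisted super extension of $G$.*

*Proof.* A faithful orthogonal representation, together with $\varepsilon$, embeds $G$ into $O(n)\times C_2\subset U(n)\rtimes C_2$. Then $Y=(U(n)\rtimes C_2)\times_GX$ is a compact real $U(n)$-manifold. It has the same Borel construction as $X$, and $KR_G^*(X)=KR^*_{U(n)}(Y)$.

The real completion theorem [AS, Theorem 7.1] says the following. If the groups $KR^q_{U(n)}(Y)$ are finitely generated over the real representation ring, then their quotients by the powers of the augmentation ideal are pro-isomorphic to the real K-groups of the finite stages of the Borel construction. Here the real representation ring is the noetherian ring $R(U(n))$. The complex groups $K^q_{U(n)}(Y)$ are finitely generated over it [Se]. The same follows for the real groups from the exact sequence $KR^{q+1}\xrightarrow{\eta}KR^q\to K^q$ and $\eta^3=0$.

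The theorem therefore applies, and there is no $\lim^1$-term. Hence $KR^1$ of the action groupoid, in the sense of Definition 2.2, is a completion of $KR^1_G(X)$. The first claim follows from Theorem 4.4(c).

For a point, $KR^1_G(\mathrm{pt})=\widetilde{KR}_G(S^7)$, with trivial action on the sphere. Decompose vector bundles into isotypical parts for the irreducible representations of $G$ in which odd elements act antilinearly. Their endomorphism algebras are $\mathbb R$, $\mathbb C$ or $\mathbb H$. So the group is a sum of copies of $\pi_7BO$, $\pi_7BU$ and $\pi_7BSp$, all of which vanish.

Finally, an object of degree zero over $BG$ has trivial underlying super 2-line. It is therefore a twisted super extension, by [LOW, Theorem 5.15]. ∎

As an application, we show that the choices in Section 4 do not affect isomorphism classes. For gerbes, results of this type are due to Antieau–Gepner–Gómez [AGG].

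**Proposition 5.2.** *There is exactly one natural homomorphism $\mathrm h_0\,\mathrm{s2LBdl}\to\mathrm{Tw}$ that sends $u$ to $\Sigma KU$ and every bundle gerbe $b$ to $g(\partial b)$.*

*Proof.* By Proposition 2.4, it remains to determine the image of $e(a)$. After passing to a covering groupoid, $e(a)$ is pulled back from the group $G=\mathbb Z/2\times C_2$, with $a$ and $w$ its two projections. On the subgroups $\{a=0\}$ and $\{a=w\}$, the object $e(a)$ restricts to $0$ and $2u$. It thus suffices to show that twistings over $BG$ are detected on these two subgroups.

By Theorem 5.1, this can be checked in $H^0$, $H^1$ and $H^3$. The first two cases are clear. The group $H^3(BG,\mathbb Z_\phi)$ is killed by $2$, since a central element acts by $-1$. So it embeds into mod $2$ cohomology as the image of $\mathrm{Sq}^1+w$, which is spanned by $a^2w$ and $w^3$. The two subgroups detect every nonzero combination of these classes. ∎

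**Remark 5.3.** The analogue of Theorem 5.1 for invertible modules over the genuinely equivariant spectrum $KU_G$ is false. Every invertible $R(G)$-module is realized by an invertible $KU_G$-module. For $G=\mathbb Z/23$, the group $\mathrm{Pic}(R(G))$ is the class group of $\mathbb Z[e^{2\pi i/23}]$ [Ri], which has order three. But there are only two super 2-line bundles over $BG$.

### 5.2 Real manifolds

For a manifold $M$ with involution $\tau$, we write $(M,\tau)$ also for its graded action groupoid. This groupoid is proper.

**Theorem 5.4.** *If $\dim M\le4$, there is a natural isomorphism*
$$
\mathrm{Tw}(M,\tau)\cong\mathrm h_0\,\mathrm{s2LBdl}(M,\tau)\oplus H^3(M^\tau,\mathbb Z/2).
$$

*Proof.* For $t\ge0$, the map $\pi_tKO\to\pi_t(\tau_{\le2}KU)^{hC_2}$ is onto by Lemma 2.3. Its target is $\mathbb Z$ for $t=0$, is $\mathbb Z/2$ for $t=1$, and vanishes for $t\geq2$. Hence $\pi_t(\mathrm{bsu}_\oplus^{hC_2})$ vanishes for $t=-1,0,1,3$, and is $\mathbb Z/2$ for $t=2$.

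An equivariant triangulation of $M$ gives a spectral sequence converging to $\mathrm{bsu}_\oplus^{s-t}(M,\tau)$. A free orbit of $s$-cells contributes $\pi_t\mathrm{bsu}_\oplus$ to $E_1^{s,t}$, and a fixed $s$-cell contributes $\pi_t(\mathrm{bsu}_\oplus^{hC_2})$. The only possibly nonzero term with $s-t=1$ is
$$
E_2^{3,2}=H^3(M^\tau,\mathbb Z/2).
$$
Incoming differentials start at $E^{1,1}=0$ and $E^{0,0}=0$. Outgoing ones end in the range $s\ge5$, where everything vanishes. So $SKR^1(M,\tau)=H^3(M^\tau,\mathbb Z/2)$.

The ring $A$ acts on this group through its action on $\pi_2(\mathrm{bsu}_\oplus^{hC_2})$, that is, through a homomorphism $A\to\mathbb F_2$. Since $P$ is invertible, $P\otimes_A\mathbb F_2=\mathbb F_2$. Now apply Theorem 4.4(c). ∎

**Example 5.5.** Consider the Brillouin torus $(S^\sigma)^n$, that is, the $n$-torus with inversion. Stably it is a sum of $\binom nk$ copies of $S^{k\sigma}$, for $0\le k\le n$. The summands with $k\le4$ contribute nothing to $SKR^1$, by the computation above. For $k\ge5$, connectivity and (K1) show that each contributes $[S^{k\sigma},\Sigma KU]=\pi_{-1-k}KO$. By Corollary 3.5, the group of higher twistings is isomorphic to
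$$
\bigoplus_{k=5}^n(\pi_{-1-k}KO)^{\oplus\binom nk}.
$$
Since $\pi_{-6}KO=\mathbb Z/2$, all twistings are super 2-line bundles exactly when $n\le4$.

### 5.3 Moutuou's real twistings

Let $(\Gamma,\tau)$ be a Lie groupoid with an involution, and let $\mathrm{Gr}(\Gamma,\tau)=\Gamma\rtimes C_2$ be its graded groupoid. A Moutuou real twisting consists of a real weak equivalence $\Lambda\to\Gamma$ and a central super extension of $\Lambda$ with a multiplicative antilinear involution covering that of $\Lambda$. It gives a super 2-line bundle over $\mathrm{Gr}(\Gamma,\tau)$ [LOW, Theorem 5.44].

**Proposition 5.6.** *The super 2-line bundles obtained in this way are exactly those of degree zero. If $\Gamma$ is proper, they exhaust the twistings of degree zero if and only if $SKR^1(\mathrm{Gr}(\Gamma,\tau))=0$.*

*Proof.* The bundles so obtained have degree zero by construction. Conversely, let $\mathscr G$ have degree zero. Choose a surjective submersion $\pi\colon Y_0\to\Gamma_0$ over which the underlying super 2-line bundle is trivial. Put $Y=Y_0\times C_2$, and map it to $\Gamma_0$ by $\pi$ on one copy and by $\tau\pi$ on the other. This is a real surjective submersion. Let $\Lambda$ be its covering groupoid.

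The inclusion of $Y_0$ into $Y\rtimes C_2\subset\mathrm{Gr}(\Lambda)$ is an even weak equivalence. By [LOW, Theorem 3.16], the pullback of $\mathscr G$ to $Y\rtimes C_2$ is therefore trivial. Choose a trivialization. By [LOW, Theorem 5.15], it presents $\mathscr G$ as a twisted super extension $\mathcal L$ of $\mathrm{Gr}(\Lambda)$, with an even, nowhere vanishing, multiplicative section over $Y\rtimes C_2$. Write $J$ for the values of this section on odd morphisms, so that $JJ=1$.

Then $l\mapsto JlJ$ is a multiplicative antilinear involution of $\mathcal L|_\Lambda$ covering $\tau$. This is a Moutuou real twisting. The extension of $\mathrm{Gr}(\Lambda)$ assigned to it in [LOW, Section 5.4] has fibres $\mathcal L_\gamma$ over $(\gamma,1)$ and $\mathcal L_{\tau\gamma}$ over $(\gamma,-1)$. The maps $l\mapsto l$ and $l\mapsto Jl$ identify it with $\mathcal L$. They preserve products, because
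$$
(Jl)l'=J(ll'),\qquad l(Jl')=J\bigl((JlJ)l'\bigr),\qquad(Jl)(Jl')=(JlJ)l'.
$$
This proves the first claim. The second follows from Theorem 4.4(c). ∎

## A Appendix: Stable operations and complex conjugation

Let $\mathrm{Int}\subset\mathbb Q[x]$ be the ring of integer-valued polynomials. By [AHS], $KU_1KU=0$, and the tautological line bundle $\Sigma_+^\infty\mathbb{CP}^\infty\to KU$ induces the inclusion
$$
KU_0\mathbb{CP}^\infty=\mathrm{Int}\ \subset\ \mathrm{Int}[x^{-1}]=KU_0KU.
$$
Dually, the non-equivariant maps $KU\to KU_p$ form the completed group ring $\mathbb Z_p[[\mathbb Z_p^\times]]$ of Adams operations. Their effect on the groups $\pi_{2k}$, $k\ge2$, identifies this ring with $\Lambda_p$; see [AHR]. We need the equivariant version.

**Lemma A.1.** *The effect on homotopy groups is an isomorphism $[(\mathrm{bsu}_\oplus)_p,(\mathrm{bsu}_\oplus)_p]\cong\Lambda_p$.*

*Proof.* By connectivity and (K3), the left side is $[\mathrm{bsu}_\oplus,KU_p]=[KU,KU_p]$. We must show that forgetting equivariance is bijective on this group.

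The space $\mathbb{CP}^\infty$ has an equivariant filtration with quotients $S^{n(1+\sigma)}$. After tensoring with $KU$, each quotient becomes $KU$, by (K1). The attaching maps vanish because $\pi_{-1}KO=0$. Hence
$$
KU\otimes\Sigma_+^\infty\mathbb{CP}^\infty\simeq\bigoplus_{n\ge0}KU
$$
as $KU$-modules in real spectra.

Since $x^p=x$ in $\mathrm{Int}/p$, the map $\mathrm{Int}/p\to\mathrm{Int}[x^{-1}]/p$ is onto. So the generators of some set $I$ of these summands map to an $\mathbb F_p$-basis. The resulting equivariant module map $\bigoplus_IKU\to KU\otimes KU$ is an equivalence modulo $p$. It follows that
$$
\mathrm{map}(KU,KU_p)\simeq\mathrm{map}_{KU}(KU\otimes KU,KU_p)\simeq\prod_IKU_p
$$
as real spectra. Forgetting equivariance is thus the map $\prod_I\pi_0KO_p\to\prod_I\pi_0KU_p$, which is bijective. ∎
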